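\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks=true]{hyperref}
\usepackage[margin=3cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hu}{\mathcal{H}^1}
\newcommand{\V}{\mathcal{V}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\res}{\mathbin{\llcorner}}
\newcommand{\KI}{K_{\rm I}}
\newcommand{\KII}{K_{\rm II}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\begin{center}
{\Large Infinitely many jumps and no kinking angle\\[1mm]
in the $2$d quasistatic Griffith fracture model}\\[5mm]
Claude. Autonomous unpublished manuscript\\[5mm]
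\begin{minipage}[c]{0.8\textwidth}
We study how a straight crack starts to grow under mixed-mode loading in the variational model of Francfort and Marigo, for an isotropic planar body and with no restriction on the new crack. If the boundary displacement is proportional to the singular crack tip field, we prove that the crack length is continuous at the initiation time, but jumps infinitely often immediately afterwards. The resulting crack has no tangent at the original tip. Thus the model predicts no kinking angle, and quasistatic cracks need not be finite unions of $C^1$ arcs. The same holds for any proportional loading under which the crack starts from a mixed-mode tip without an initial jump.
\end{minipage}
\end{center}

\section{Introduction}
In Griffith's theory a crack advances when the elastic energy it releases pays for the surface it creates. Consider a bounded open set $\Omega\subset\R^2$ which contains the origin and is already cut along $\Gamma_0:=(-\infty,0]\times\{0\}$. With the toughness normalized to one, a displacement $u$ and an additional crack $\Gamma$ have energy
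\begin{equation}\label{eq:E}
E[u,\Gamma]:=\int_\Omega\frac12\C e(u)\cdot e(u)\,dx+\Hu(\Gamma).
\end{equation}
Here $e(u)$ is the symmetric part of $\nabla u$, and $\C\xi=\lambda(\operatorname{tr}\xi)I+2\mu\xi$ with $\mu>0$ and $\lambda+\mu>0$.

The load at time $t\ge0$ is an imposed displacement $tg$, where $g\in GSBD^2_{\rm loc}(\R^2)$ jumps only on $\Gamma_0$ (see \cite{DM} for this space). A pair $(u,\Gamma)$ is admissible at time $t$ if $\Gamma\subset\overline\Omega\setminus\Gamma_0$ is a Borel set of finite length, $u\in GSBD^2_{\rm loc}(\R^2)$ equals $tg$ outside $\Omega$, and $J_u\subset\Gamma_0\cup\Gamma$. Inclusions of cracks are meant up to $\Hu$-null sets. Following Francfort and Marigo \cite{FM}, a \emph{quasistatic evolution} is a family of admissible pairs $(u(t),\Gamma(t))$ such that
\begin{enumerate}
\item[(E1)] $\Gamma(t)$ increases with $t$;
\item[(E2)] $E[u(t),\Gamma(t)]\le E[u',\Gamma']$ whenever $(u',\Gamma')$ is admissible at time $t$ and $\Gamma'\supset\Gamma(t)$;
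\item[(E3)] $E[u(t),\Gamma(t)]=\int_0^t\int_\Omega\C e(u(\tau))\cdot e(g)\,dx\,d\tau$.
\end{enumerate}
Evolutions are constructed by time discretization in \cite{DT,FL} for antiplane shear and in \cite{Cha,FS} for planar elasticity. In \cite{FS} the body is initially uncracked; a pre-existing crack plays the role of the jump set of one more past displacement. No existence result is used below, and Remark~\ref{rem:discrete} treats the time-discrete solutions directly.

A single minimization of \eqref{eq:E} is by now rather well understood. Conti, Focardi and Iurlano \cite{CFI1,CFI2} proved that weak minimizers have closed cracks; see \cite{CCI} for higher dimensions. Friedrich, Labourie and Stinson \cite{FLS} showed that these cracks are $C^1$ arcs near almost every point. Labourie, Lemenant and Nahon \cite{LLN} showed that connected ones consist of $C^1$ curves, triple junctions and tips in pure opening mode. In the scalar case minimizing cracks are locally finite unions of $C^1$ arcs, as conjectured by Mumford and Shah \cite{Dea,OAI}.

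Much less is known about the paths selected by the evolution. The basic test is a tip whose stress intensity factors $(\KI,\KII)$ have a shear component $\KII\ne0$. Classically the crack is expected to leave such a tip at a definite angle. The principle of local symmetry \cite{GS} and the criterion of maximal energy release rate compete to predict this angle, and Amestoy and Leblond \cite{AL} computed that they disagree slightly. Chambolle, Francfort and Marigo \cite{CFM1,CFM2} introduced a release rate for general small cracks and deduced from that computation that a stable crack cannot kink along a single regular branch while growing continuously in time. This leaves open what happens instead: the crack could jump once, or grow continuously with a more complicated geometry.

We show that neither occurs in the simplest example. Let $U$ be the $\frac12$-homogeneous equilibrium displacement in $\R^2\setminus\Gamma_0$, with traction-free faces, whose stress $S:=\C e(U)$ satisfies
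\[
(S_{12},S_{22})(x_1,0)=(2\pi x_1)^{-1/2}(\KII,\KI)\qquad\text{for }x_1>0 .
\]
A \emph{fan} is a finite union of rays issuing from the origin. A fan $Y$ is \emph{tangent} to $\Gamma$ if
\[
\Hu\big(\{x\in\Gamma\cap B_r:\dist(x,Y)\ge\varepsilon r\}\big)=o(r)\quad\text{as }r\to0,\text{ for every }\varepsilon>0.
\]
We write $\ell(t):=\Hu(\Gamma(t))$.

\begin{theorem}\label{th:main}
Let $g=U$ with $\KII\neq0$. There are $t_*,\delta>0$, depending only on $\C$, $\KI$ and $\KII$, such that every quasistatic evolution has the following properties.
\begin{enumerate}
\item[(a)] $\ell(t)=0$ for $t\le t_*$, $\ell(t)>0$ for $t>t_*$, and $\ell(t)\to0$ as $t\downarrow t_*$.
\item[(b)] For every $t\in(t_*,t_*+\delta)$ the restriction of $\ell$ to $[0,t]$ has a jump of size at least $\delta\,\ell(t)$. In particular $\ell$ has infinitely many jumps, which accumulate at $t_*$.
\item[(c)] For $t>t_*$ no fan is tangent to $\Gamma(t)$. In particular $\Gamma(t)$ is not contained in a finite union of $C^1$ arcs.
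\end{enumerate}
\end{theorem}

Hence there is no kinking angle to predict, and the Mumford--Shah picture fails for evolving cracks, although the load is linear in time and analytic off $\Gamma_0$. The initiation time $t_*$ is strictly smaller than the one given by straight kinks (Remark~\ref{rem:kink}). The special datum serves only to rule out a first finite jump, or cracking elsewhere in the body:

\begin{theorem}\label{th:general}
Let $g$ be arbitrary. Assume that the elastic solution $u_0$ with datum $g$ and crack $\Gamma_0$ has $\KII\neq0$ at the origin. Consider a quasistatic evolution with initiation time $t_0:=\inf\{t:\ell(t)>0\}<\infty$, such that $\Gamma(t)$ lies in a disc $B_\rho\subset\subset\Omega$ for $t$ close to $t_0$. Then either $\ell$ jumps at $t_0$, or $t_0=t_*$ and (b), (c) hold for some $\delta>0$.
\end{theorem}

Isotropy and the dimension enter through complex potentials and through two results of the preprint \cite{LLN}. We do not determine the shape of the increments or the rate at which the jumps accumulate. The Mumford--Shah conjecture for static Griffith minimizers is neither used nor settled here.

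\section{Outline of the proof}\label{sec:outline}

As in \cite{CFM2}, we blow up at the tip and compare the energy released by a small crack with its length. Here the comparison runs over all cracks, connected or not. Set
\[
\|v\|^2:=\int_{\R^2}\C e(v)\cdot e(v)\,dx,\qquad H(v):=\Hu(J_v\setminus\Gamma_0),
\]
and let $\V$ be the space of $v\in GSBD^2_{\rm loc}(\R^2)$ for which both are finite. Write $\A\varphi:=\operatorname{cof}D^2\varphi$. Then $S=\A w_0$, where the Airy function $w_0$ is $\frac32$-homogeneous and vanishes with its gradient on both faces of $\Gamma_0$. Fix $\eta\in C_c^\infty(B_2)$ with $\eta=1$ on $B_1$, and put $\eta_R:=\eta(\cdot/R)$,
\[
S^R:=\A(\eta_Rw_0),\qquad L(v):=\lim_{R\to\infty}\int S^R\cdot e(v)\,dx,\qquad
F_t(v):=\frac12\|v\|^2+tL(v)+H(v).
\]
The limit exists by Lemma~\ref{lem:L}. If $v$ has compact support then $L(v)=\int S\cdot e(v)\,dx$, and $F_t(v)$ is the change of energy from $tU$ to $tU+v$. The rescaling $v\mapsto r^{-1/2}v(r\,\cdot)$ divides $\|v\|^2$, $L(v)$ and $H(v)$ by $r$. Define
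\[
\G:=\sup\Big\{\frac{L(v)^2}{2\|v\|^2H(v)}:\ v\in\V,\ \|v\|H(v)>0\Big\},\qquad t_*:=\G^{-1/2}.
\]
Lemma~\ref{lem:L} shows that $\G<\infty$ and that $L(v)=0$ if $H(v)=0$. A field jumping on the positive axis shows that $\G>0$. Minimizing over the multiples of $v$, we see that $F_t\ge0$ on $\V$ exactly when $t\le t_*$.

We call $v\in\V$ \emph{optimal} if $H(v)>0$ and $F_{t_*}(v)=0$. The support $\Gamma$ of $\Hu\res J_v$ in $\R^2\setminus\Gamma_0$ is then an \emph{optimal crack}. Dilates of optimal cracks are optimal. The energy balance makes $\Gamma(t)$ nearly optimal for $t$ close to $t_*$, and the next result turns this into exact optimality in the limit.

\begin{proposition}[Compactness]\label{prop:comp}
Let $v_k\in\V$, and let $\Sigma_k\supset J_{v_k}\setminus\Gamma_0$ be Borel sets with
\[
\Hu(\Sigma_k)\to s\in(0,\infty),\qquad\limsup_k\Big(\frac12\|v_k\|^2+t_*L(v_k)\Big)\le-s .
\]
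Then a subsequence of $\Hu\res\Sigma_k$ converges weakly$^*$ to $\Hu\res\Gamma$, where $\Gamma$ is an optimal crack of length $s$. Moreover, the $v_k$ cannot all vanish outside a fixed disc.
\end{proposition}

In particular, optimal cracks exist. The last assertion excludes a jump at $t_*$. Parts (c) and (b) of Theorem~\ref{th:main} come from two rigidity statements.

\begin{theorem}[Optimal cracks are not straight]\label{th:fan}
If $\KII\ne0$, no optimal crack is contained in a fan.
\end{theorem}

\begin{theorem}[Optimal cracks do not grow continuously]\label{th:nested}
If $\KII\ne0$, there is no increasing family of optimal cracks $\Gamma^s$, $s\in\mathbb Q\cap(0,1]$, with $\Hu(\Gamma^s)=s$.
\end{theorem}

Theorem~\ref{th:fan} replaces the computation of \cite{AL}. Along a straight piece of an optimal crack the energy density is the same on both faces. This makes a certain holomorphic function symmetric about the ray, and the position of its singularities contradicts the symmetry. In Theorem~\ref{th:nested}, continuous growth forces $\Gamma_0\cup\Gamma^1$ to be connected. A suitable blow-up of this set at the origin is then a fan, and it still contains an optimal crack.

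We use the following known results. A rigid motion is an affine map with skew-symmetric gradient.
\begin{enumerate}
\item[(P1)] \emph{Korn's inequality} \cite{CCS}, extending the approximation result in \cite{CFI1}. Let $D$ be a bounded Lipschitz domain and $v\in GSBD^2(D)$. There are $\omega\subset D$ and $\tilde v\in H^1(D;\R^2)$ with $\tilde v=v$ on $D\setminus\omega$, $|\omega|^{1/2}+\Hu(\partial^*\omega)\le C\Hu(J_v)$ and $\|e(\tilde v)\|_{L^2(D)}\le C\|e(v)\|_{L^2(D)}$. The constant is invariant under dilations of $D$.

\item[(P2)] \emph{Compactness} \cite{CC}. Let $\|e(v_k)\|_{L^2(B)}+\Hu(J_{v_k}\cap B)$ be bounded, with $B$ a disc. Along a subsequence, $A:=\{|v_k|\to\infty\}$ has finite perimeter, and there is $v_\infty\in GSBD^2(B)$, zero on $A$, with $v_k\to v_\infty$ a.e.\ and $e(v_k)\rightharpoonup e(v_\infty)$ on $B\setminus A$. Moreover $\Hu(B\cap(J_{v_\infty}\cup\partial^*A))\le\liminf_k\Hu(B\cap J_{v_k})$.

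\item[(P3)] \emph{Regularity} \cite{CFI2,CCI,FLS2,FLS}. Let $u$ minimize the Griffith energy under compactly supported perturbations in an open set $O$, and let $\Gamma$ be the support of $\Hu\res J_u$ in $O$. Then $\Hu(\Gamma\setminus J_u)=0$, $u$ is smooth in $O\setminus\Gamma$, and $\Hu(\Gamma\cap B_r(x))\ge\vartheta_0r$ for $x\in\Gamma$ and $B_r(x)\subset O$, with $\vartheta_0=\vartheta_0(\C)>0$. Near $\Hu$-almost every one of its points, $\Gamma$ is a $C^1$ arc.

\item[(P4)] \emph{Blow-ups on connected cracks} \cite[Sections 2.2 and 3.1]{LLN}, based on \cite{BCL}. Let $X\supset\Gamma_0$ be closed, connected and of locally finite length. Let $u$ be a weak solution of the elasticity system in $\R^2\setminus X$, with locally finite energy and no traction on $X$. Every sequence $r_k\to0$ has a subsequence along which either $r_k^{-1}\int_{B_{Rr_k}}|e(u)|^2dx\to0$ for all $R$, or the local Hausdorff limit of $X/r_k$ is a ray from the origin, up to a null set.

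\item[(P5)] \emph{Minimizing tips} \cite[classification of connected global minimizers]{LLN}. If $t\ne0$ and $(tU,\Gamma_0)$ minimizes the Griffith energy in every disc, the length of $\Gamma_0$ being counted, then $\KII=0$.
\end{enumerate}

\section{Optimal cracks}

Let $D_R:=\{R/2<|x|<8R\}\setminus\Gamma_0$. This set is the union of the two Lipschitz domains $D_R^\pm:=D_R\cap\{\pm\arg x>-\pi/2\}$. The first estimate is in the spirit of \cite{CGP}.

\begin{lemma}\label{lem:L}
For $v\in\V$ the limit $L(v)$ exists, and for all $R>0$
\begin{equation}\label{eq:tail}
\Big|L(v)-\int S^R\cdot e(v)\,dx\Big|\le CR^{-1/2}H(v)\|v\|,\qquad |L(v)|\le CH(v)^{1/2}\|v\|.
\end{equation}
\end{lemma}

\begin{proof}
Let $\varphi$ be supported in $\{R\le|x|\le4R\}$ and smooth up to both faces of $\Gamma_0$. Assume that $\varphi$ and $\nabla\varphi$ vanish on $\Gamma_0$, and that $|D^i\varphi|\le R^{3/2-i}$ for $i\le2$. We claim that
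\begin{equation}\label{eq:annulus}
\Big|\int\A\varphi\cdot e(v)\,dx\Big|\le CR^{-1/2}H(v)\|v\|.
\end{equation}
By a partition of unity in the angle, we may assume that $\varphi\in H^2_0(D)$ with $D=D_R^+$ or $D=D_R^-$. Take $\tilde v$ and $\omega$ from (P1). Since $\int_D\A\varphi\cdot e(\tilde v)\,dx=0$, the integral equals $\int_\omega\A\varphi\cdot(e(v)-e(\tilde v))\,dx$. This is at most $CR^{-1/2}|\omega|^{1/2}\|v\|$, which proves \eqref{eq:annulus}.

Apply \eqref{eq:annulus} to a fixed multiple of $(\eta_{R'}-\eta_R)w_0$, $R\le R'\le2R$, and sum over dyadic radii. This gives the existence of the limit and the first inequality. Since $\|S^R\|_{L^2}\le CR^{1/2}$, the second follows by taking $R=H(v)$, or $R\to0$ if $H(v)=0$.
\end{proof}

\begin{lemma}\label{lem:cut}
For every $v\in\V$ there are compactly supported $v_R\in\V$ with $\|v-v_R\|\to0$ and $\Hu(J_{v_R}\setminus(J_v\cup\Gamma_0))\le C\Hu(J_v\cap D_R)\to0$ as $R\to\infty$. Consequently, for $t>t_*$ there are fields with $F_t<0$ supported in any given disc centered at the origin.
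\end{lemma}

\begin{proof}
By (P1) and the Korn--Poincar\'e inequality there are sets $\omega^\pm$ and rigid motions $a^\pm$ with
\[
\|v-a^\pm\|_{L^2(D_R^\pm\setminus\omega^\pm)}\le CR\,\|e(v)\|_{L^2(D_R)}.
\]
Put $\omega:=\omega^+\cup\omega^-$. For large $R$ the set $(D_R^+\cap D_R^-)\setminus\omega$ has area at least $R^2$. Hence the affine map $a^+-a^-$ obeys the same bound on all of $D_R$, and so does $v-a^+$ on $D_R\setminus\omega$. Then $v_R:=\eta_R(v-a^+)\chi_{\R^2\setminus\omega}$ has the stated properties.

By \eqref{eq:tail}, $L(v-v_R)\to0$, so $\limsup_RF_t(v_R)\le F_t(v)$. The last assertion follows by rescaling.
\end{proof}

Let $v$ be optimal, with crack $\Gamma$, and put $u:=t_*U+v$. Since $v$ minimizes $F_{t_*}$, the field $u$ minimizes $\int\frac12\C e(u)\cdot e(u)\,dx+\Hu(J_u\setminus\Gamma_0)$ under compactly supported perturbations. Thus (P3) applies in $\R^2\setminus\Gamma_0$, and $X:=\Gamma_0\cup\Gamma$ is closed. Replacing $u$ by zero in a disc gives
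\begin{equation}\label{eq:upper}
\int_{B_r(x)}\frac12\C e(u)\cdot e(u)\,dy+\Hu(\Gamma\cap B_r(x))\le2\pi r .
\end{equation}
Moreover
\begin{equation}\label{eq:EL}
\int\C e(u)\cdot e(\psi)\,dx=0\quad\text{for all compactly supported $\psi\in\V$ with }J_\psi\subset X.
\end{equation}

\begin{lemma}\label{lem:betti}
No optimal field has compact support.
\end{lemma}

\begin{proof}
Let $v$ be optimal and supported in $B_R$. Testing \eqref{eq:EL} with $v$ gives $\|v\|^2+t_*L(v)=0$. Testing with $\eta_RU$ gives $t_*L(\eta_RU)+L(v)=0$, and $L(\eta_RU)=0$ by \eqref{eq:tail}. So $L(v)=\|v\|=0$ and $F_{t_*}(v)=H(v)>0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:comp}]
By \eqref{eq:tail}, $\|v_k\|$ is bounded. Along a subsequence, $e(v_k)\rightharpoonup\xi$ in $L^2(\R^2)$, $L(v_k)\to L_\infty$, and $\Hu\res\Sigma_k$ converges weakly$^*$ to a measure $\nu$ of mass at most $s$. The first bound in \eqref{eq:tail} is uniform in $k$, so $L_\infty=\lim_R\int S^R\cdot\xi\,dx$.

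Fix a large disc $D$ in the upper half-plane. By (P1), after subtracting rigid motions, $v_k$ is bounded in $L^2(D\setminus\omega_k)$ with $|\omega_k|\le Cs^2$. Apply (P2) on an exhausting sequence of discs, and then on the discs which avoid $\Gamma_0$. We obtain $A$ and $v_\infty$ with $e(v_\infty)=\xi$ off $A$, and
\[
\Hu\res\big((J_{v_\infty}\cup\partial^*A)\setminus\Gamma_0\big)\le\nu .
\]
The relative isoperimetric inequality in $\R^2\setminus\Gamma_0$ shows that $A$ or its complement has area at most $Cs^2$. Since $|A\cap D|\le Cs^2$ and $D$ is large, we get $|A|<\infty$. In particular $\int_A|x|^{-1}dx<\infty$.

Set $v:=v_\infty-t_*U\chi_A\in\V$. As $|S^R|\le C|x|^{-1/2}$, dominated convergence gives $L(v)=L_\infty+\int_AS\cdot(e(v)-\xi)\,dx$. With $\zeta:=\xi+t_*e(U)$ it follows that
\[
\frac12\|v\|^2+t_*L(v)=\frac12\int\C\xi\cdot\xi\,dx+t_*L_\infty-\frac12\int_A\C\zeta\cdot\zeta\,dx\le-s .
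\]
Therefore $0\le F_{t_*}(v)\le-s+H(v)\le-s+\nu(\R^2)\le0$. So $v$ is optimal, $H(v)=s$, and $\nu=\Hu\res(J_v\setminus\Gamma_0)$.

If all $v_k$ vanished outside a fixed disc, we could omit the subtraction of rigid motions, because $A$ would lie in that disc. Then $v$ would have compact support, against Lemma~\ref{lem:betti}.
\end{proof}

\section{Optimal cracks are not straight}

This section proves Theorem~\ref{th:fan}. Suppose that an optimal crack $\Gamma$ lies in the union of the rays $R_j:=\{re^{i\theta_j}:r>0\}$, where $-\pi<\theta_1<\dots<\theta_m<\pi$, and that it meets each of them. By the density bound in (P3), $\Gamma$ is bounded and each $\Gamma\cap R_j$ has positive length. Let $v$, $u$, $X$ be as above, and $\sigma:=\C e(u)$.

\medskip\noindent\emph{Step 1: Complex potentials.}
In the connected open set $\R^2\setminus X$ there are holomorphic functions $\Phi,\Psi$ of $z=x_1+ix_2$ with
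\[
\sigma_{11}+\sigma_{22}=4\Re\Phi,\qquad\sigma_{22}-\sigma_{11}+2i\sigma_{12}=2(\bar z\Phi'+\Psi),
\]
and $\operatorname{Im}\Phi$ is a fixed nonzero multiple of $\operatorname{curl}u$ \cite{Mus}. They are single-valued because $\nabla u$ determines them, and conversely they determine $\nabla u$. Put
\[
\partial:=z\frac{d}{dz},\qquad Z^\theta:=\partial\Phi+e^{2i\theta}\Psi,\qquad Z_j:=Z^{\theta_j}.
\]
On the ray of angle $\theta$ we have $\partial=r\,d/dr$ and, in polar components,
\begin{equation}\label{eq:polar}
2Z^\theta=\sigma_{\theta\theta}-\sigma_{rr}+2i\sigma_{r\theta},\qquad
\sigma_{\theta\theta}+i\sigma_{r\theta}=2\Re\Phi+Z^\theta .
\end{equation}

By \eqref{eq:upper} and interior estimates, $\Phi$ and $\Psi$ grow at most like a negative power of the distance near compact parts of $R_j$. They therefore have boundary values on both sides of $R_j$ in $\mathcal D'(0,\infty)$. Denote by $[\,\cdot\,]_j$ the jump across $R_j$, and put $\phi_j:=[\Phi]_j$. This distribution vanishes for large $r$. By \eqref{eq:EL}, $\operatorname{div}\sigma=0$ in $\R^2$, so the traction does not jump. Hence $[Z_j]_j=-2\Re\phi_j$. With $\zeta:=e^{2i(\theta-\theta_j)}$ we have $Z^\theta=(1-\zeta)\partial\Phi+\zeta Z_j$, and so
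\begin{equation}\label{eq:jump}
[Z^\theta]_j=(1-\zeta)\,\partial\phi_j-2\zeta\Re\phi_j .
\end{equation}

We have $\phi_j\ne0$. Otherwise $\Phi$, $\Psi$ and $\nabla u$ would extend analytically across $R_j$. The jump of $u$ along $R_j$ would then be constant, hence zero, whereas $\Hu(J_u\cap R_j)>0$. By uniqueness for linear differential equations, it follows that
\begin{equation}\label{eq:ode}
c\,\partial^n\phi_j+P\phi_j\neq0
\end{equation}
whenever $c\ne0$, $n\ge1$, and $P$ is a real-linear operator with constant coefficients, of order less than $n$ in $\partial$.

\medskip\noindent\emph{Step 2: A reflection symmetry.}
By (P3) there is a segment $I\subset R_j$ near which $X$ coincides with $R_j$. The field $u$ is smooth up to $I$ from both sides, and the traction vanishes there. By \eqref{eq:polar}, the boundary values $Z_j^\pm=-\sigma_{rr}^\pm/2$ are real, and the energy density on each side is a fixed positive multiple of $(Z_j^\pm)^2$.

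Deform $I$ in the normal direction. Its length is stationary, while the first variation of the elastic energy is the integral of the normal velocity against the jump of the energy density. Hence $(Z_j^+)^2=(Z_j^-)^2$. After shortening $I$, we have $Z_j^+=\epsilon_jZ_j^-$ with $\epsilon_j\in\{\pm1\}$. By the identity principle,
\begin{equation}\label{eq:sym}
Z_j(re^{i(\theta_j+\alpha)})=\epsilon_j\,\overline{Z_j(re^{i(\theta_j-\alpha)})}\qquad\text{for all $r>0$ and all small }\alpha>0 .
\end{equation}

Far out on $R_j$ there is no crack. There \eqref{eq:sym} and \eqref{eq:polar} give $\sigma_{r\theta}=0$ if $\epsilon_j=1$, and $\sigma_{rr}=\sigma_{\theta\theta}$ if $\epsilon_j=-1$. Interior estimates give $e(v)=O(1/r)$ along $R_j$, so $S$ satisfies the same relation. With $h(\theta):=\KI\sin\theta+3\KII\cos\theta$, the classical formulas for the crack tip field read
\[
\sqrt{2\pi r}\,S_{r\theta}=\tfrac12\cos\tfrac\theta2\,\big(h(\theta)-\KII\big),\qquad
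\sqrt{2\pi r}\,(S_{rr}-S_{\theta\theta})=\sin\tfrac\theta2\,\big(h(\theta)+\KII\big).
\]
As $\KII\neq0$, these two expressions have no common zero in $(-\pi,\pi)$. Thus $Z_j\not\equiv0$, and
\begin{equation}\label{eq:far}
h(\theta_j)=\epsilon_j\KII\quad\text{if }\theta_j\ne0,\qquad\epsilon_j=-1\quad\text{if }\theta_j=0 .
\end{equation}
Furthermore
\begin{equation}\label{eq:self}
[Z_j]_j=0\quad\text{if and only if}\quad\epsilon_j=1 .
\end{equation}
Indeed, if $\epsilon_j=1$ the jump is imaginary by \eqref{eq:sym} and real by \eqref{eq:jump}. If $\epsilon_j=-1$ and the jump vanished, then $Z_j$ would vanish on $I$, hence identically.

\medskip\noindent\emph{Step 3: The nearest singularities.}
We work on the Riemann surface of the logarithm. Let $\alpha_j^+$ be the opening of the largest sector $\{\theta_j<\arg z<\theta_j+\alpha\}$ to which $Z_j$ continues holomorphically from the upper side of $R_j$. Define $\alpha_j^-$ in the same way on the lower side. By \eqref{eq:sym},
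\begin{equation}\label{eq:alpha}
\alpha_j^+=\alpha_j^- .
\end{equation}
Introduce the mirror angles $\theta_0:=-2\pi-\theta_1$ and $\theta_{m+1}:=2\pi-\theta_m$, and the gaps $\gamma_j:=\theta_{j+1}-\theta_j$ for $0\le j\le m$. Call $\gamma_1,\dots,\gamma_{m-1}$ the inner gaps. Note that if one of our holomorphic functions continues from one side across the whole of $R_k$, then it has no jump on $R_k$: the continuation agrees with the function for large $r$.

Let $j<m$. Clearly $\alpha_j^+\ge\gamma_j$. If $\gamma_j\ne\pi$, then $[Z_j]_{j+1}\ne0$ by \eqref{eq:jump} and \eqref{eq:ode}, and so $\alpha_j^+=\gamma_j$. If $\gamma_j=\pi$, then $Z_j=Z_{j+1}$. In that case \eqref{eq:self} shows that $\alpha_j^+=\pi$ when $\epsilon_{j+1}=-1$, and $\alpha_j^+>\pi$ when $\epsilon_{j+1}=1$.

Next we show that $\alpha_m^+=\gamma_m$. On the upper face of $\Gamma_0$ we have $2\Re\Phi+Z^0=0$. Write $f^\sharp(re^{i\theta}):=\overline{f(re^{i(2\pi-\theta)})}$. By Schwarz reflection, $Z^0$ and $\Phi$ continue across this face as $(Z^0)^\sharp$ and $-(\Phi+Z^0)^\sharp$. Hence $Z_m$ continues up to the angle $\theta_{m+1}$ as $W^\sharp$, where
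\[
W:=-(1-\zeta)\,\partial(\Phi+Z^0)+\zeta Z^0,\qquad\zeta:=e^{-2i\theta_m}.
\]
It continues to a wider sector only if $[W]_m=0$. If $\theta_m\neq0$, then by \eqref{eq:jump} the jump $[W]_m$ equals $-(1-\zeta)^2\partial^2\phi_m$ plus terms of lower order, and it is nonzero by \eqref{eq:ode}. If $\theta_m=0$, then $W=Z_m$, whose jump is nonzero by \eqref{eq:far} and \eqref{eq:self}.

The same arguments apply to $\alpha_j^-$, with $\gamma_{j-1}$ and $\epsilon_{j-1}$ in place of $\gamma_j$ and $\epsilon_{j+1}$. In particular $\alpha_1^-=\gamma_0$.

\medskip\noindent\emph{Step 4: Reduction to the positive axis.}
Suppose that an inner gap $\gamma_k$ equals $\pi$. All other inner gaps are then smaller than $\pi$. Both $\theta_k$ and $\theta_{k+1}$ are nonzero and $h(\theta_{k+1})=-h(\theta_k)$, so $\epsilon_{k+1}=-\epsilon_k$ by \eqref{eq:far}. The two cases being symmetric, let $\epsilon_k=-1$ and $\epsilon_{k+1}=1$. Then $\gamma_{k+1}=\alpha_{k+1}^+=\alpha_{k+1}^-=\pi$. This forces $k+1=m$, $\theta_m=\pi/2$ and $\theta_k=-\pi/2$. But now $\alpha_k^-=\gamma_{k-1}\le\pi<\alpha_k^+$, against \eqref{eq:alpha}.

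So no inner gap equals $\pi$, and by \eqref{eq:alpha} all gaps are equal. Their common value is $2\pi/m$, so that $m\ne2$ and $\theta_m=-\theta_1=\pi-\pi/m$. If $m\ge3$, then \eqref{eq:far} gives
\[
2|\KII|\ge|h(\theta_m)+h(\theta_1)|=6|\KII|\cos\frac\pi m\ge3|\KII|,
\]
which is false. Therefore $m=1$ and $\theta_1=0$.

\medskip\noindent\emph{Step 5: The collinear case.}
By Korn's inequality in the two half-planes, the jump $\psi$ of $v$ across the horizontal axis has finite seminorm
\[
[\psi]^2:=\iint\frac{|\psi(x)-\psi(y)|^2}{|x-y|^2}\,dx\,dy ,
\]
and it vanishes for large $x>0$. Conversely, every such $\psi$ is the jump of a field in $\V$. For isotropic $\C$ the least elastic energy of such a field is $c_1[\psi]^2$, with the same $c_1>0$ for the opening and the sliding component; this is the classical energy of dislocations distributed on a line. Integration by parts gives
\[
L(v)=-\int_0^\infty(2\pi x)^{-1/2}(\KII\psi_1+\KI\psi_2)\,dx .
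\]
By optimality, $\psi=f\,(\KII,\KI)$ for a scalar function $f$. For suitable $c_2,c_3>0$, this function minimizes
\[
\mathcal I(f):=c_2[f]^2-c_3\int_0^\infty x^{-1/2}f\,dx+|\{x>0:f(x)\ne0\}|
\]
among functions vanishing for large $x$, and the minimum is $0$. Comparison with $|f|$ shows that $f\ge0$ on $(0,\infty)$.

The dilates $f_r:=r^{-1/2}f(r\,\cdot)$ are minimizers too. We use the standard identity
\[
\mathcal I(f\wedge f_r)+\mathcal I(f\vee f_r)=\mathcal I(f)+\mathcal I(f_r)-4c_2\iint\frac{(f-f_r)_+(x)\,(f-f_r)_-(y)}{|x-y|^2}\,dx\,dy .
\]
The left side is nonnegative, so $f\le f_r$ or $f\ge f_r$ almost everywhere. Hence one of $\Gamma$ and $\Gamma/r$ contains the other. Comparing lengths, $\Gamma/r\subset\Gamma$ for all $r>1$. Thus $\Gamma=(0,a]\times\{0\}$ for some $a>0$.

Let $p:=(a,0)$. The field $d:=u-t_*U(\cdot-p)$ belongs to $\V$, jumps only on $X$, and satisfies \eqref{eq:EL}. Testing with the approximations $d_R$ of Lemma~\ref{lem:cut} gives $\|d\|=0$. So $t_*U(\cdot-p)$ minimizes the Griffith energy in $B_a(p)$, and by homogeneity in every disc. By (P5), $\KII=0$. This contradiction proves Theorem~\ref{th:fan}.\qed

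\begin{remark}\label{rem:kink}
Let $G$ be the supremum of $L(v)^2/(2\|v\|^2)$ over the fields which jump only on $\Gamma_0$ and on a unit segment issuing from the origin. This is the maximal energy release rate along straight kinks. If $\KII\ne0$ then $G<\G$, that is, $t_*<G^{-1/2}$. Otherwise Proposition~\ref{prop:comp}, applied to suitable multiples of a maximizing sequence, would give an optimal crack inside a ray.
\end{remark}

\section{Optimal cracks do not grow continuously}

This section proves Theorem~\ref{th:nested}. Suppose that the family $\Gamma^s$ exists. Let $v$ be an optimal field with crack $\Gamma^1$, and put $u:=t_*U+v$ and $X:=\Gamma_0\cup\Gamma^1$.

\medskip\noindent\emph{Step 1: $X$ is connected.}
A component of $X$ which misses $\Gamma_0$ has finite length, so it is compact. As $X$ is locally compact, this component lies in a compact set $T\subset\Gamma^1$ which is relatively open in $X$. Let $d:=\dist(T,X\setminus T)>0$ and $q(s):=\Hu(T\cap\Gamma^s)$. By (P3), either $q(s)=0$ or $q(s)\ge\vartheta_0d$, and the latter holds for $s=1$. On the other hand, $q(s)\le s$ and $|q(s')-q(s)|\le|s'-s|$. These properties are incompatible.

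\medskip\noindent\emph{Step 2: The elastic energy disappears in the blow-up.}
By \eqref{eq:upper}, $\beta:=\liminf_{r\to0}\Hu(\Gamma^1\cap B_r)/r$ is finite. Choose $r_k\to0$ realizing it. Along a subsequence, $X/r_k$ converges locally in the Hausdorff distance to a closed set $X_\infty\supset\Gamma_0$, and $\nu_k:=\Hu\res(\Gamma^1/r_k)$ converges weakly$^*$ to a measure $\nu$.

Given $s>0$, choose rationals $s_k$ with $s_k/r_k\to s$. The optimal cracks $\Gamma^{s_k}/r_k$ lie in $X/r_k$. By Proposition~\ref{prop:comp},
\begin{equation}\label{eq:contains}
X_\infty\text{ contains an optimal crack of length $s$, for every }s>0 .
\end{equation}
This excludes the second alternative in (P4). Hence, along a further subsequence, $u_k:=r_k^{-1/2}u(r_k\,\cdot)$ satisfies $e(u_k)\to0$ in $L^2_{\rm loc}(\R^2)$.

\medskip\noindent\emph{Step 3: Comparison with cones.}
The sets $((X/r_k)\cap\overline B_R)\cup\partial B_R$ are continua. By the local form of Go\l\k ab's theorem (see \cite[Section 3]{DT}), $\Hu\res(X_\infty\setminus\Gamma_0)\le\nu$. Put
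\[
M(\rho):=\nu(B_\rho),\qquad N(\rho):=\#\big((X_\infty\setminus\Gamma_0)\cap\partial B_\rho\big).
\]
The coarea formula gives $dM\ge N\,d\rho$. We claim that
\begin{equation}\label{eq:cone}
M(\rho)\le\rho N(\rho).
\end{equation}

Assume that $N=N(\rho)$ is finite. The $N+1$ points of $X_\infty\cap\partial B_\rho$ divide the circle into arcs, and the radii through them divide $B_\rho$ into sectors $V_i$. Fix a small $\varepsilon>0$, and shorten each arc by $\varepsilon$ at both ends. The shortened arc of $V_i$ has a connected Lipschitz neighborhood $D_i$ whose closure misses $X_\infty$, and hence misses $X/r_k$ for large $k$. By Korn's inequality there are rigid motions $a_k^i$ with $u_k-a_k^i\to0$ in $H^1(D_i)$.

Take $\zeta_i\in C_c^\infty(D_i)$ equal to $1$ on the shortened arc, and replace $u_k$ in each $V_i$ by $a_k^i+\zeta_i(u_k-a_k^i)$. The elastic energy of the new field in $B_\rho$ tends to zero. In $\overline B_\rho\setminus\Gamma_0$ it jumps only on $N$ radii and on arcs of total length $2(N+1)\varepsilon$. By minimality,
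\[
\nu_k(B_\rho)\le\rho N+2(N+1)\varepsilon+o(1).
\]
Letting $k\to\infty$ and then $\varepsilon\to0$ proves \eqref{eq:cone}.

It follows that $M(\rho)/\rho$ is nondecreasing. By the choice of $r_k$ we have $M(1)\le\beta$, and $M(\rho)\ge\beta\rho$ for all $\rho$. Hence $M(\rho)=\beta\rho$ on $(0,1]$, and $N=\beta$ almost everywhere on $(0,1)$. In particular
\[
\Hu\big((X_\infty\setminus\Gamma_0)\cap B_1\big)\le\int_0^1N\,d\rho .
\]
By the coarea formula, the tangent to $X_\infty$ is radial $\Hu$-almost everywhere in $B_1$.

\medskip\noindent\emph{Step 4: Conclusion.}
The set $(X_\infty\cap\overline B_1)\cup\partial B_1$ is a continuum of finite length, so it is connected by rectifiable arcs. Such an arc stays on one ray until it reaches $0$ or $\partial B_1$. Thus every point of $X_\infty\cap B_1\setminus\{0\}$ lies on a radial segment of $X_\infty$ which ends at $0$ or on $\partial B_1$. Since $N=\beta$ almost everywhere, these segments have finitely many directions. So $X_\infty\cap B_1$ lies in a fan $Y$.

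Dilate the cracks of \eqref{eq:contains} by $1/s$. We obtain optimal cracks of length one whose part in $B_{1/s}$ lies in $Y$. As $s\to0$, Proposition~\ref{prop:comp} yields an optimal crack contained in $Y$. This contradicts Theorem~\ref{th:fan}.\qed

\section{Proof of the main results}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The field $v(t):=u(t)-tU$ belongs to $\V$ and vanishes outside $\Omega$. Comparing it with its multiples in (E2) gives $\|v(t)\|^2+tL(v(t))=0$. In particular $L(v(t))\le0$ for $t>0$. Subtracting the elastic energy of $tU$ from both sides of (E3), we find
\begin{equation}\label{eq:balance}
\frac12\|v(t)\|^2+tL(v(t))+\ell(t)=\int_0^tL(v(\tau))\,d\tau\le0 .
\end{equation}
Hence $\bar v(t):=(t_*/t)\,v(t)$ satisfies
\begin{equation}\label{eq:near}
\frac12\|\bar v(t)\|^2+t_*L(\bar v(t))\le-\frac{t_*^2}{t^2}\,\ell(t),\qquad J_{\bar v(t)}\setminus\Gamma_0\subset\Gamma(t).
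\end{equation}

(a) Suppose that $\ell(t)\to s>0$ as $t\downarrow t_*$. By \eqref{eq:near}, the fields $\bar v(t_*+1/k)$ satisfy the hypotheses of Proposition~\ref{prop:comp}. They all vanish outside $\Omega$, which that proposition excludes. So $\ell(t)\to0$, and by monotonicity $\ell=0$ on $[0,t_*]$.

If $\ell(t)=0$, then $L(v(t))=0$ by \eqref{eq:tail}. So (E2) gives $F_t(v')\ge0$ for every $v'\in\V$ vanishing outside $\Omega$. By Lemma~\ref{lem:cut}, $t\le t_*$.

(b) Suppose that no $\delta$ works. Then there are evolutions $(u_k,\Gamma_k)$, possibly in different domains, and times $t_k\in(t_*,t_*+1/k)$, such that all jumps of the restriction of $\ell_k$ to $[0,t_k]$ are smaller than $r_k/k$, where $r_k:=\ell_k(t_k)$. For rational $s\in(0,1]$ let
\[
t_k^s:=\inf\{t\le t_k:\ell_k(t)\ge sr_k\}\in(t_*,t_k].
\]
These times increase with $s$, and $|\ell_k(t_k^s)-sr_k|\le r_k/k$. By \eqref{eq:near}, Proposition~\ref{prop:comp} applies to the sets $\Gamma_k(t_k^s)/r_k$ and the correspondingly rescaled fields $\bar v_k(t_k^s)$. Along a diagonal subsequence, the length measures of these sets converge for every $s$ to $\Hu\res\Gamma^s$, with $\Gamma^s$ an optimal crack of length $s$. By (E1) these measures increase with $s$, and so do their supports. This contradicts Theorem~\ref{th:nested}. Finally, $\ell$ is continuous at $t_*$ by (a), so the jumps occur in $(t_*,t]$, and there are infinitely many.

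(c) Suppose that a fan $Y$ is tangent to $\Gamma(t)$. Take $t_k\downarrow t_*$ and $r_k:=\ell(t_k)\to0$. By \eqref{eq:near} and Proposition~\ref{prop:comp}, a subsequence of $\Hu\res(\Gamma(t_k)/r_k)$ converges to the length measure of an optimal crack. Since $\Gamma(t_k)\subset\Gamma(t)$, tangency shows that this crack lies in $Y$. This contradicts Theorem~\ref{th:fan}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:general}]
Define $U$, $L$ and $t_*$ with the stress intensity factors of $u_0$. For $v\in\V$ vanishing outside $\Omega$, put $L_0(v):=\int_\Omega\C e(u_0)\cdot e(v)\,dx$. We claim that
\begin{equation}\label{eq:L0}
|L_0(v)-L(v)|\le CH(v)^{2/3}\|v\|\qquad\text{if $J_v\subset\Gamma_0\cup B_\rho$ and $H(v)$ is small.}
\end{equation}

Choose $\rho'>\rho$ with $B_{\rho'}\subset\subset\Omega$. In $B_{\rho'}$ we have $\C e(u_0)=\A w$, where $w$ and $\nabla w$ vanish on $\Gamma_0$. The expansion at a crack tip gives $|D^i(w-w_0)|\le C|x|^{2-i}$ for $i\le2$ \cite{Wil,Gri}. Take $\zeta\in C_c^\infty(B_{\rho'})$ equal to $1$ near $\overline B_\rho$. The stress $\C e(u_0)-\A(\zeta w)$ vanishes near $\overline B_\rho$. It does no work on fields which vanish outside $\Omega$ and jump only on $\Gamma_0$, and $v$ agrees with such a field on its support. Hence $L_0(v)=\int\A(\zeta w)\cdot e(v)\,dx$. For $R\le\rho/2$ write
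\[
\A(\zeta w)-S^R=\A\big((\zeta-\eta_R)w\big)+\A\big(\eta_R(w-w_0)\big).
\]
We estimate the first term by \eqref{eq:annulus} on dyadic annuli. The second has $L^2$ norm at most $CR$. Together with \eqref{eq:tail}, this gives $|L_0(v)-L(v)|\le C(R^{-1/2}H(v)+R)\|v\|$. Taking $R=H(v)^{2/3}$, or $R\to0$ if $H(v)=0$, proves \eqref{eq:L0}.

Assume that $\ell$ does not jump at $t_0$, and set $v(t):=u(t)-tu_0$. By (E2) we may replace $g$ by $u_0$ in (E3). So \eqref{eq:balance} holds with $L_0$ in place of $L$. By \eqref{eq:L0} and \eqref{eq:tail}, $\|v(t)\|^2\le C\ell(t)$ for $t$ close to $t_0$. Using also the definition of $t_*$, we obtain
\[
-\frac{t^2}{t_*^2}\,\ell(t)\le\frac12\|v(t)\|^2+tL(v(t))\le-(1-o(1))\,\ell(t)\qquad\text{as }t\downarrow t_0 .
\]
Thus $t_0\ge t_*$. If $t_*<t<t_0$, take a compactly supported field with $F_t<0$ and rescale it into a small disc. By \eqref{eq:L0} it violates (E2). Hence $t_0=t_*$, and \eqref{eq:near} holds with an additional error $o(\ell(t))$. The proofs of (b) and (c) now apply to the given evolution without change.
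\end{proof}

\begin{remark}\label{rem:discrete}
The proof of (b) uses only (E1) and the fact that the left side of \eqref{eq:balance} is nonpositive. For $g=U$ this also holds for the incremental minimizers at times $0=\tau_0<\tau_1<\cdots$. It follows by induction, comparing $v(\tau_1)$ with $0$, and $v(\tau_{i+1})$ with $(\tau_{i+1}/\tau_i)\,v(\tau_i)$. Hence, however fine the time steps are, a single step has produced at least the fraction $\delta$ of the crack present at any time $\tau_i\in(t_*,t_*+\delta)$.
\end{remark}

\end{document}
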